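# An Approximation Scheme for Preemptive Throughput Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

The ***preemptive throughput problem*** asks for a maximum-weight set of jobs that $m$ identical machines can complete between the jobs' release times and deadlines, with preemption and migration allowed.

This paper gives a deterministic polynomial-time approximation scheme for the problem. The number of machines is part of the input, the windows and weights are arbitrary, and all numbers are encoded in binary. Only constant-factor approximations were previously known. No efficient approximation scheme exists unless FPT = W[1].

## 1 Introduction

Throughput scheduling is the problem of deciding which jobs to keep when the machines cannot finish all of them on time.

The input is a number $m$ of identical machines and a set $J$ of $n$ jobs. Job $j$ has a release time $r_j\ge 0$, a processing time $p_j\ge 1$, a deadline $d_j\ge r_j+p_j$ and a weight $w_j\ge 1$, all integers. Its ***window*** is $[r_j,d_j)$. A machine runs one job at a time. A job may be interrupted and resumed on any machine, but it never runs on two machines at once.

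A set of jobs is ***feasible*** if some schedule gives each of its jobs $j$ a total of $p_j$ time inside its window. The ***preemptive throughput problem***, $P\mid r_j,\mathrm{pmtn}\mid\sum w_j(1-U_j)$, asks for a feasible set of maximum weight. We write OPT for this weight. One maximum-flow computation tests whether a set is feasible [11], so the difficulty lies in choosing the set.

### Problem History

The single-machine case is well understood. Lawler [16] gives a dynamic program that is polynomial for unit weights and pseudo-polynomial in general. Pruhs and Woeginger [19] obtain a fully polynomial approximation scheme from it.

On several machines, even unit weights are hard. Lawler [15] proves NP-hardness when all release times are equal, and Du, Leung and Wong [8] prove it for two machines with release times. Kalyanasundaram and Pruhs [13] show that any feasible set can be scheduled without migration on $6m-5$ machines. This leads to a $(6+\varepsilon)$-approximation; see the account in [9]. Megow and Zondervan [17] recently reduce the number of machines to $2m-1$ and derive a better constant ratio.

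These algorithms solve single-machine problems and compare the result with the migratory optimum. The comparison alone gives up a constant factor, which is $2-1/m$ in [17]. To our knowledge, no approximation scheme was known for general windows, even with two machines and unit weights.

### Throughput scheduling through nesting

Our main result (Theorem 15) is a polynomial-time approximation scheme (PTAS) for the general problem.

We start from the work of Cao, Fineman, Li, Mestre, Russell and Umboh [5] on active-time scheduling with nested windows. They work on the tree of windows, bound small subtrees by their exact optima, and amortize the cost of rounding over larger subtrees. They also show that, for jobs free to use a whole interval, the capacity left in that interval is described by one vector of prefix sums. We use such a vector as the summary of a subproblem.

Three obstacles have to be overcome.

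First, our windows are not nested. We show that every feasible set nevertheless has a nearly nested *schedule*: there is a tree on the jobs and time slots in which each subtree is crossed by at most $4m$ jobs. This also yields an exact pseudo-polynomial algorithm for every fixed $m$ (Theorem 16).

Second, the prefix sums take exponentially many values, and no capacity may be exceeded. We round them and compensate by deleting $O(m)$ jobs per subproblem. The tree is cut in order of job weight, so that the deleted jobs are either few or light. This gives a PTAS for fixed $m$ (Sections 3 and 4).

Third, $m$ may be large. In Section 5 we use the same tree to round the natural linear program (LP), losing only an $O(\sqrt{\log m/m})$ fraction of its value.

Section 6 shows that the exponent of the running time must depend on $\varepsilon$ unless FPT = W[1]. Our guarantee concerns the weight of the completed jobs. We make no claim about approximating the weight of the rejected jobs.

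### Related work

Albers and van der Heijden [1] study throughput under an active-time budget. For windows none of which strictly contains another, they prove the exchange property of Lemma 2 and deduce that at most $2m-1$ jobs run on both sides of any time. That bound fails for general windows, and our tree takes its place.

We use several standard techniques. Subproblems defined by a range of release times and a bound on the deadline appear in single-machine dynamic programs [4, 16]. We separate weights by shifting [10], and we cut a tree into pieces with at most one hole, as in top trees [2]. Rounding by repeated halving, analyzed by counting distinct constraints, follows Varadarajan's quasi-uniform sampling [20].

For the non-preemptive problem, Im, Li and Moseley [12] obtain a guarantee of the same form as ours when $m$ is large; see [3, 6] for recent progress. Karakostas and Kolliopoulos [14] treat migration on unrelated machines. Moseley, Pruhs, Stein and Zhou [18] treat the online problem.

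## 2 Preliminaries

Number the jobs so that $d_1\le\dots\le d_n$, and let $H=d_n$. Let $N$ be the length of the input. We write $x^+=\max\{x,0\}$ and $w(A)=\sum_{j\in A}w_j$.

The ***slots*** are $0,\dots,H-1$, where slot $t$ stands for $[t,t+1)$. The release times and deadlines divide the slots into at most $2n$ ***elementary intervals***. An interval is ***aligned*** if it is a union of elementary intervals.

We use two kinds of schedules for a set $A$ of jobs.

- A ***slotted schedule*** runs a set $R(t)\subseteq A$ of at most $m$ jobs in each slot $t$. Each $j\in A$ runs in exactly $p_j$ slots, all in its window.
- A ***fluid schedule*** gives each $j\in A$ a rate $z_j(t)\in[0,1]$. The rate is constant on elementary intervals, vanishes outside the window, and satisfies $\sum_t z_j(t)=p_j$. The ***load*** of the schedule is $\ell=\sum_j z_j$.

**Lemma 1** (Horn [11], with integrality of flows). *A set is feasible if and only if it has a slotted schedule, and if and only if it has a fluid schedule with load at most $m$. In polynomial time one can test feasibility and construct a schedule.*

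Of two different sets of jobs, call the one containing the smallest element of their symmetric difference the *better* one. The ***canonical schedule*** of a feasible set $S$ is the slotted schedule with the best possible $R(0)$, subject to this the best possible $R(1)$, and so on. For the rest of this section, fix $S$ and its canonical schedule.

**Lemma 2.** *Let $i<j$ and $r_i\le t<t'$. If $j\in R(t)$, $i\notin R(t)$ and $i\in R(t')$, then $j\in R(t')$.*

*Proof.* Otherwise move $i$ from $t'$ to $t$, and move $j$ from $t$ to $t'$. Both stay in their windows, since $r_i,r_j\le t<t'<d_i\le d_j$. This improves $R(t)$ and changes no earlier slot, a contradiction. ∎

Let $U$ be the disjoint union of the set of slots and the set $J$ of all jobs. A ***box*** is a subset of $U$ of the form
$$\mathsf B(a,b,k)=\{\text{slots }t: a<t\le b\}\ \cup\ \{j\in J: j\le k,\ a<r_j\le b\}.$$
The ***footprint*** $F_j\subseteq U$ of $j\in S$ consists of $j$ and the slots in which it runs. A set $X\subseteq U$ ***splits*** $j$ if $F_j$ meets both $X$ and $U\setminus X$. We identify each node of a rooted tree with the set of leaves below it.

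**Lemma 3.** *There is a binary tree $T$ with leaf set $U$ in which every node is a box or a single job, and every node splits at most $4m$ jobs of $S$.*

*Proof.* Say that $j\in S$ *waits* at $t$ if $r_j\le t$, $j\notin R(t)$, and $j$ runs after $t$. Put $R(-1)=\emptyset$. For $0\le k\le n$, call $t\in\{-1,\dots,H-1\}$ a *$k$-cut* if no job $j\le k$ waits at $t$. Declare $-1$ and $H-1$ to be the only $(n+1)$-cuts. Every $t$ is a $0$-cut, and every $k$-cut is a $(k-1)$-cut. We first prove:

> (∗) If $a<b$ are consecutive $k$-cuts, then every job $j>k$ that runs in $(a,b]$ belongs to $R(b)$.

Let $t$ be the last slot of $(a,b]$ in which $j$ runs, and suppose $t<b$. Then $t$ is not a $k$-cut, so some $i\le k$ waits at $t$. Let $t'$ be the next slot in which $i$ runs. Since $i$ does not wait at $b$, we have $t'\le b$. Lemma 2 gives $j\in R(t')$, contrary to the choice of $t$.

The root of $T$ is $U=\mathsf B(-1,H-1,n+1)$. A box $\mathsf B(a,b,k)$, where $k\geq1$ and $a<b$ are consecutive $k$-cuts, is decomposed as follows.

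1. If the box contains job $k$, give it the children $\{k\}$ and $\mathsf B(a,b,k-1)$. Otherwise it already equals $\mathsf B(a,b,k-1)$.
2. Let $a=t_0<\dots<t_q=b$ be the $(k-1)$-cuts in $[a,b]$. For $i=q,\dots,2$, give $\mathsf B(a,t_i,k-1)$ the children $\mathsf B(a,t_{i-1},k-1)$ and $\mathsf B(t_{i-1},t_i,k-1)$.
3. Recurse on $\mathsf B(t_{i-1},t_i,k-1)$ for $i=1,\dots,q$. When $k-1=0$, these boxes are single slots.

A single job splits at most one job. Consider a box $\mathsf B(a',b',k')$ of the tree. Both $a'$ and $b'$ are $k'$-cuts. Let $j$ be a job that the box splits.

- If $j\le k'$ and $j$ is in the box, then $r_j\le b'$ and $j$ runs after $b'$. Hence $j\in R(b')$.
- If $j\le k'$ and $j$ is not in the box, then $j$ runs in $(a',b']$ and $r_j\le a'$. Hence $j\in R(a')$.
- If $j>k'$, then $j$ runs in $(a',b']$. If $a',b'$ are consecutive $k'$-cuts, (∗) gives $j\in R(b')$. Otherwise the box is some $\mathsf B(a,t_i,k-1)$ from step 2, and (∗) gives $j\in R(b)\cup\{k\}$.

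So the box splits at most $3m+1\le4m$ jobs. ∎

## 3 Algorithm

This section gives the algorithm for a bounded number of machines. Assume that $1/\varepsilon\ge2$ is an integer, and set
$$C=300m/\varepsilon,\qquad K=C^{1+1/\varepsilon}.$$

### 3.1 Transformation of the Instance

The *class* of job $j$ is $\lfloor\log_C w_j\rfloor$. For a residue $\theta$ modulo $1/\varepsilon$, discard all jobs whose class is congruent to $\theta$. We try every $\theta$ and keep the best result. By averaging, some choice leaves an optimum of at least $(1-\varepsilon)\mathrm{OPT}$. Until the end of Section 4, $J$, $n$, $H$ and $U$ refer to the remaining instance.

A ***level*** consists of the jobs whose classes lie between two consecutive integers congruent to $\theta$. Number the nonempty levels $1,2,\dots$ by increasing weight. Then:

- **(L1)** Weights in the same level differ by a factor of at most $C^{1/\varepsilon}$.
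- **(L2)** Weights in different levels differ by a factor of at least $C$.

### 3.2 Profiles and States

The ***profile*** of a load $\ell$ on an aligned interval $\sigma$ is the vector
$$G_\sigma(\ell,k)=\sum_{t\in\sigma}(\ell(t)-k)^+,\qquad k=0,\dots,m.$$
We write $\ell'\preceq_\sigma\ell$ if $G_\sigma(\ell',k)\le G_\sigma(\ell,k)$ for all these $k$.

The profile is the complement of the prefix sums of [5]. Indeed, suppose that $\ell\le m$ is integral, and let $e_i$ count the slots of $\sigma$ with at least $i$ free machines. Then $e_1+\dots+e_i=i|\sigma|-G_\sigma(\ell,m-i)$.

Let $\Gamma$ consist of $0$ and the powers $(1+1/n)^i$ for $i=0,1,\dots$, up to the first power that is at least $mH$. Call a set of jobs *simple* if it is empty, a single job, or the set of jobs of a box. There are $O(n^3)$ simple sets.

A ***state*** is a triple $s=(Q,\Sigma,\beta)$ in which

- $Q$ is the set of jobs of level at most $\lambda$ in $P\setminus P'$, for some simple sets $P,P'$ and some $\lambda\ge0$;
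- $\Sigma$ is a family of at most six disjoint aligned intervals;
- $\beta:\Sigma\times\{0,\dots,m\}\to\Gamma$ is a *budget*, with $\beta(\sigma,m)=0$ for all $\sigma\in\Sigma$.

There are $N^{O(m)}$ states.

A load $\ell$ ***obeys*** $s$ if it vanishes outside the intervals of $\Sigma$ and satisfies $G_\sigma(\ell,k)\le\beta(\sigma,k)$ for all $\sigma\in\Sigma$ and all $k$. A set $A$ ***fits*** $s$ if $A\subseteq Q$ and $A$ has a fluid schedule whose load obeys $s$. Such a set is feasible, because $\beta(\sigma,m)=0$.

Whether $A$ fits $s$ is decided by a linear program of polynomial size. Its variables are the rates and, for each elementary interval and each $k$, an upper bound on $(\ell-k)^+$.

The *root state* $s_0$ has $Q=J$, the single interval $[0,H)$, and budget $\max\Gamma$ for every $k<m$.

### 3.3 Dynamic Program

**Algorithm 1.**

1. Set $\mathrm{Best}(s)\gets\emptyset$ for every state $s$.
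2. Repeat $n$ times. For every state $s$, every list $s_1,\dots,s_q$ of at most $7K$ states, and every set $Z$ of at most $K$ jobs:
   - let $A=Z\cup\mathrm{Best}(s_1)\cup\dots\cup\mathrm{Best}(s_q)$;
   - if $A$ fits $s$ and $w(A)>w(\mathrm{Best}(s))$, set $\mathrm{Best}(s)\gets A$.
3. Return $\mathrm{Best}(s_0)$.

The next lemma is immediate from the description.

**Lemma 4.** *Algorithm 1 runs in time $N^{O(mK)}$, and $\mathrm{Best}(s)$ always fits $s$. In particular, the output is feasible.*

## 4 Weight of $\mathrm{Best}(s_0)$

Fix an optimal set $S$ of the transformed instance, its canonical schedule, and its tree $T$. These are used only in the analysis. Our goal is to prove
$$w(\mathrm{Best}(s_0))\ge(1-\varepsilon)\,w(S).\tag{1}$$

Averaging the canonical schedule over each elementary interval gives a fluid schedule $(z_j)_{j\in S}$. For $A\subseteq S$, let $\ell_A=\sum_{j\in A}z_j$. Note that $\ell_A\le m$.

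### 4.1 Two Properties of Profiles

The first lemma is a fluid version of the prefix-sum criterion of [5]. It says that a job which may use all of $\sigma$ is affected only by the profile of the other jobs.

**Lemma 5.** *Let $\ell'\preceq_\sigma\ell$, and let $z:\sigma\to[0,1]$ have sum $q$. Then some $z':\sigma\to[0,1]$, constant on elementary intervals and with sum $q$, satisfies $\ell'+z'\preceq_\sigma\ell+z$.*

*Proof.* Take $z'=\min\{1,(\eta-\ell')^+\}$, where $\eta$ is chosen by continuity so that the sum is $q$. For $k=0$, both profiles increase by $q$.

Let $k\ge1$. In every slot,
$$(\ell+z-k)^+\ge(\ell-k)^+\quad\text{and}\quad(\ell+z-k)^+\ge(\ell+1-k)^+-(1-z).\tag{2}$$
Summing over $\sigma$ gives
$$G_\sigma(\ell+z,k)\ge\max\{G_\sigma(\ell,k),\ G_\sigma(\ell,k-1)-|\sigma|+q\}.\tag{3}$$

Now consider the same inequalities for $\ell'$ and $z'$. If $k\ge\eta$, the first inequality of (2) is tight in every slot, since $z'>0$ implies $\ell'+z'\le\eta$. If $k<\eta$, the second is tight in every slot, since $z'<1$ implies $\ell'+z'\ge\eta$. So (3) holds with equality for $\ell'$ and $z'$. Its right side is monotone in the profile, which proves the lemma. ∎

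The second lemma shows that a few deletions pay for rounding a profile down.

**Lemma 6.** *Let $A^+\subseteq S$, and let $\Sigma$ be a family of at most six aligned intervals. There are a budget $\beta$ and a set $A\subseteq A^+$ with $|A^+\setminus A|\le6m$ such that*
$$G_\sigma(\ell_A,k)\le\beta(\sigma,k)\le G_\sigma(\ell_{A^+},k)\qquad\text{for all }\sigma\in\Sigma,\ 0\le k\le m.$$

*Proof.* Fix $\sigma$ and $k$, and put $G=G_\sigma(\ell_{A^+},k)$. The work done in each elementary interval is an integer, so $G$ is an integer in $[0,mH]$. It is zero for $k=m$. Let $\beta(\sigma,k)$ be the largest element of $\Gamma$ that is at most $G$. Then $\beta(\sigma,k)\ge(1-1/n)G$.

Suppose $G>0$, and let $u(t)=(\ell_{A^+}(t)-k)^+$. Deleting job $j$ lowers $u(t)$ by $\min\{z_j(t),u(t)\}$. These amounts, summed over $j\in A^+$, are at least $u(t)$. So the deletion of some single job lowers $G$ by at least $G/n$.

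Choose such a job for each of the at most $6m$ pairs $(\sigma,k)$ with $G>0$, and delete all the chosen jobs. ∎

### 4.2 Construction of Tasks

A ***region*** is a set $X=V\setminus V'$, where $V$ is a node of $T$ and $V'$ is either empty or a proper descendant of $V$. A job split by $X$ is split by $V$ or by $V'$. Hence $X$ splits at most $8m$ jobs.

The slots of $X$ form at most two intervals. A *partial segment* of $X$ is an elementary interval with slots both inside and outside $X$. A *full segment* of $X$ is a maximal aligned interval contained in $X$. There are at most four partial segments and at most two full ones. Let $\Sigma(X)$ be the family of all these segments. They are disjoint, and they cover exactly the elementary intervals that meet $X$.

**Lemma 7.** *Let $X$ be a region and let $M\subseteq X$.*

*(a) $X$ can be partitioned into at most $3|M|+1$ regions so that each element of $M$ forms a part by itself.*

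*(b) If $|M|\ge2$, then $X$ can be partitioned into at most four regions, each containing at most $2|M|/3$ elements of $M$.*

*Proof.* Let $X=V\setminus V'$, and let $Y\subseteq V$ be a node. We first partition $X$ into at most four regions, each contained in $Y$ or disjoint from $Y$.

- If $Y=V$ or $Y\subseteq V'$, take $X$ itself.
- If $V'\subsetneq Y\subsetneq V$, take $V\setminus Y$ and $Y\setminus V'$.
- Otherwise $V'$ and $Y$ are disjoint nodes. Let $L$ be their lowest common ancestor, with children $L'\supseteq V'$ and $L''\supseteq Y$. Take the nonempty sets among $V\setminus L$, $L'\setminus V'$, $L''\setminus Y$ and $Y$.

For (a), go through the elements $x\in M$, and apply this with $Y=\{x\}$ to the current part containing $x$.

For (b), descend from $V$, always to a child with the most elements of $M$. Stop at the first node $Y$ with at most $2|M|/3$ of them. This node has more than $|M|/3$ of them, so the partition for $Y$ works. ∎

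A ***task*** $(X,A,s)$ consists of a region $X$, a set $A\subseteq S$ and a state $s=(Q,\Sigma(X),\beta)$ such that

- $Q$ is the set of jobs of $X$ up to some level, and $A\subseteq Q$;
- $F_j\subseteq X$ for every $j\in A$;
- $\ell_A$ obeys $s$.

We build a tree of tasks with root $(U,S,s_0)$. A task with $A=\emptyset$ is a leaf. Otherwise, let $\lambda$ be the highest level present in $A$, and let $A^{\rm top}$ be the jobs of $A$ in that level. We define a set $Z$, a level $\lambda'$ and a partition $X_1,\dots,X_q$ of $X$ according to the type of the task.

- **Large task:** $|A^{\rm top}|>K$. Put $Z=\emptyset$ and $\lambda'=\lambda$. Apply Lemma 7(b) with $M=A^{\rm top}$. Here $q\le4$.
- **Small task:** $|A^{\rm top}|\le K$. Put $Z=A^{\rm top}$ and $\lambda'=\lambda-1$. Apply Lemma 7(a), where $M$ consists of those slots $r_j$ and $d_j-1$, for $j\in Z$, that lie in $X$. Here $q\le6|Z|+1\le7|Z|$.

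For each part $X_i$, let
$$A_i^+=\{j\in A\setminus Z:F_j\subseteq X_i\}.$$
Lemma 6, applied to $A_i^+$ and $\Sigma(X_i)$, gives a set $A_i$ and a budget $\beta_i$. Let $Q_i$ be the set of jobs of $X_i$ of level at most $\lambda'$, and let $s_i=(Q_i,\Sigma(X_i),\beta_i)$. Each $(X_i,A_i,s_i)$ is a task, and these are the children of $(X,A,s)$.

For both types we have $|A_i|<|A|$. So the tree of tasks has height at most $n$.

We say that the jobs of $Z$ are *kept* at this task, and that the jobs of $A$ outside $Z\cup A_1\cup\dots\cup A_q$ are *lost* at it. Every job of $S$ is kept or lost at exactly one task.

### 4.3 Proof of (1) Using the Tasks

**Lemma 8.** *The lost jobs have total weight at most $\varepsilon\,w(S)$.*

*Proof.* A job lost at a task is either split by some $X_i$ or deleted from some $A_i^+$. So a task with $q$ children loses at most $(8m+6m)q=14mq$ jobs.

A small task loses at most $98m|Z|$ jobs, all from levels below that of $Z$. By (L2), their weight is at most $98m\,w(Z)/C$. The sets $Z$ are disjoint, so all small tasks together lose at most $98m\,w(S)/C$.

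Next fix a level $\lambda$, and let $S_\lambda$ be the jobs of $S$ in that level. Consider the large tasks with highest level $\lambda$. For $i\ge0$, put such a task in group $i$ if
$$K(3/2)^i<|A^{\rm top}|\le K(3/2)^{i+1}.$$
By Lemma 7(b), no task is a proper descendant of another task in its group. The sets $A^{\rm top}$ within a group are therefore disjoint. So the number of these tasks is at most
$$\sum_{i\ge0}\frac{|S_\lambda|}{K(3/2)^i}=\frac{3|S_\lambda|}{K}.$$

Each of them loses at most $56m$ jobs, all of level at most $\lambda$. By (L1) and (L2), each such job weighs at most $C^{1/\varepsilon}w(S_\lambda)/|S_\lambda|$. The loss is thus at most $168m\,C^{1/\varepsilon}w(S_\lambda)/K=168m\,w(S_\lambda)/C$.

Summing over the levels and adding the small tasks gives at most $266m\,w(S)/C\le\varepsilon\,w(S)$. ∎

**Lemma 9.** *Let $(X,A,s)$ be a task with kept set $Z$ and children $(X_i,A_i,s_i)$. For each $i$, let $A_i'$ be any set that fits $s_i$. Then $Z,A_1',\dots,A_q'$ are pairwise disjoint, and their union fits $s$.*

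*Proof.* The sets $Q_i$ lie in different parts $X_i$. If $Z\neq\emptyset$, its level is above all their levels. This gives disjointness. Both $Z$ and the sets $Q_i$ are contained in the set $Q$ of $s$. It remains to construct a schedule.

For each $i$, take a fluid schedule of $A_i'$ whose load $\ell_i'$ obeys $s_i$. By the choice of $\beta_i$,
$$\ell_i'\preceq_\sigma\ell_{A_i^+}\qquad\text{for all }\sigma\in\Sigma(X_i).\tag{4}$$
Both of these loads vanish on elementary intervals that do not meet $X_i$. Put $\ell'=\sum_i\ell_i'$ and $\ell=\sum_i\ell_{A_i^+}$.

Define the *cells* to be the full segments of the regions $X_i$, together with the elementary intervals that meet $X$ and lie in none of these segments. The cells are disjoint. Each cell lies in one segment of $X$, and each segment of $X$ is a union of cells.

*On every cell $\sigma$ we have $\ell'\preceq_\sigma\ell$.* If $\sigma$ is a full segment of $X_i$, then only the $i$-th term of each sum can be nonzero on $\sigma$, and (4) applies. Otherwise $\sigma$ is an elementary interval. For each $i$, it is either a partial segment of $X_i$ or disjoint from $X_i$. All loads are constant on $\sigma$, so (4) with $k=0$ gives $\ell_i'\le\ell_{A_i^+}$ on $\sigma$. Summing over $i$ gives $\ell'\le\ell$ on $\sigma$.

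*Every cell $\sigma$ is contained in, or disjoint from, the window of each $j\in Z$.* This is clear for an elementary interval. Let $\sigma$ be a full segment of $X_i$. If $\sigma$ contains $r_j$ or $d_j-1$, then $X_i$ is that single slot, and so is $\sigma$. Otherwise $\sigma$ is an interval containing neither the first nor the last slot of the window, and the statement again holds.

Now add the jobs $j\in Z$ one at a time. On each cell inside the window of $j$, use Lemma 5 to replace $z_j$ by a rate $z_j'$ with the same sum. Put $z_j'=0$ elsewhere. Since $F_j\subseteq X$, the rate $z_j$ vanishes outside the cells, so $z_j'$ sums to $p_j$.

We obtain a fluid schedule of the union that vanishes outside the cells. On each cell $\sigma$, its load satisfies
$$\ell'+\sum_{j\in Z}z_j'\ \preceq_\sigma\ \ell+\ell_Z\ \preceq_\sigma\ \ell_A.$$
Profiles add over disjoint intervals, so the same relation holds on each segment of $X$. Since $\ell_A$ obeys $s$, so does the new load. ∎

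We now prove (1). We claim that, for a task $(X,A,s)$ of height at most $h$, after $h$ rounds $w(\mathrm{Best}(s))$ is at least the weight kept at the task and its descendants.

The claim is trivial for leaves. For any other task, round $h$ considers the state $s$, the states $s_1,\dots,s_q$ of the children, and the set $Z$. By Lemmas 4 and 9, the union it forms is disjoint and fits $s$. The claim follows by induction.

Applying the claim to the root and using Lemma 8 gives (1). Together with Section 3.1, this proves the following.

**Theorem 10.** *A feasible set of weight at least $(1-2\varepsilon)\mathrm{OPT}$ can be found in time $N^{(m/\varepsilon)^{O(1/\varepsilon)}}$.*

## 5 Integrality gap

We return to the original instance and treat large $m$. We may assume $m\le n$, since otherwise all jobs can be scheduled. In the following program, $e$ ranges over the elementary intervals, and $y(e,j)=0$ unless $e$ lies in the window of $j$:
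$$
\begin{aligned}
\max\ \sum_j w_jx_j\quad\text{s.t.}\quad
&\sum_e|e|\,y(e,j)=p_jx_j&&\forall j,\\
&\sum_j y(e,j)\le m&&\forall e,\\
&0\le y(e,j)\le x_j\le1&&\forall e,j.
\end{aligned}
$$
By Lemma 1, its value LP is at least OPT.

We turn a fractional solution into many copies of each job on many machines. We then repeatedly halve both the copies and the machines. Halving works because a canonical schedule uses few different sets of jobs. For $A\subseteq S$, a ***trace*** of $A$ is a nonempty set of the form $R(t)\cap A$.

**Lemma 11.** *In the canonical schedule of a feasible set $S$ on $m$ machines, every $A\subseteq S$ has at most $49m|A|$ traces.*

*Proof.* Join two jobs of $A$ by an edge if they run in a common slot. We first bound the number of edges.

Let $T_j$ be the smallest connected subgraph of $T$ containing the leaves in $F_j$. The tree edge above a node $V$ lies in $T_j$ exactly when $V$ splits $j$. Each node is incident to at most three tree edges, so it lies in at most $12m$ of the subtrees $T_j$.

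Adjacent jobs have intersecting subtrees. In any set of jobs, take one whose subtree has the deepest top node. The subtrees of all its neighbors in the set contain this node, so it has fewer than $12m$ such neighbors. Removing jobs one at a time shows that there are at most $12m|A|$ edges.

Now keep the jobs of $A$ in a list, initially by decreasing index. For $t=0,1,\dots$, move the jobs of $R(t)\cap A$ to the front, preserving their order. The relative order of two jobs $i<j$ can change only in a slot where exactly one of them runs. Record which of them runs in each such slot. By Lemma 2, this record has no subsequence $i,j,i$. Since $j$ starts ahead of $i$, their order changes at most twice.

Let $j$ be the last job of a trace $R(t)\cap A$ in the list after step $t$. The trace consists of $j$ and those neighbors of $j$ that precede it. Over time, this set takes at most $1+2\deg(j)$ values. Summing over $j$ gives at most $|A|+48m|A|$ traces. ∎

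**Lemma 12.** *The canonical schedule, written as a list of runs of slots with equal $R(t)$, can be computed in time polynomial in $N$ and $m$.*

*Proof.* Two slots of the same elementary interval can exchange their contents. So within an elementary interval the sets $R(t)$ never get better as $t$ increases, and equal sets are consecutive. By Lemma 11, there are at most $2n(49mn+1)$ runs, if we end a run at the end of each elementary interval.

We compute the runs from left to right. At the first slot $t$ of a run, try the jobs by increasing index. Add a job to $R(t)$ whenever the choices made so far still extend to a schedule of $S$. No better set can occur later in this elementary interval. The run therefore lasts as long as an extension exists, and binary search finds its length.

Each test is an application of Lemma 1 to the remaining work. A job forced into slot $t$ is replaced by a unit job with window $[t,t+1)$ and a remainder released at $t+1$. ∎

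Let $\Delta(q)=\big\lceil2\sqrt{q\lceil\log_2q\rceil}\,\big\rceil$. Fix a constant $m_0\ge 100$ such that $\Delta(q)\le q/4$ for all $q\ge m_0$.

**Lemma 13.** *Let $q\ge m_0$ and $M=2(q-\Delta(q))$. Let $S$ be feasible on $M$ machines, and let $S$ be partitioned into groups of size at most two. In time polynomial in $q$ and the encoding length of $S$, we can find a set $S'\subseteq S$ that has at most one job from each group, is feasible on $q$ machines, and satisfies*
$$w(S')\ge\Big(\frac12-\frac{196}{q^2}\Big)w(S).$$

*Proof.* Compute the canonical schedule of $S$ on $M$ machines. Independently for each group, sample one job of a pair uniformly, and sample a singleton with probability $1/2$. Call a set *overloaded* if more than $q$ of its jobs are sampled.

The number of sampled jobs in a trace is a sum of at most $M$ independent $\{0,1\}$-variables. Its mean is at most $M/2=q-\Delta(q)$. By Hoeffding's inequality, the trace is overloaded with probability at most $\exp(-2\Delta(q)^2/M)\le q^{-4}$.

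Sort $S$ by nonincreasing weight, and let $v_1\ge\dots\ge v_{|S|}$ be the weights. Put $v_{|S|+1}=0$. Let $A_i$ consist of the first $i$ jobs, and let $O_i$ be the number of overloaded traces of $A_i$. For each $i$, remove the $i$-th job if it is sampled and belongs to an overloaded trace of $A_i$. Here overload always refers to the original sample. Let $S'$ be the set of sampled jobs that are not removed.

No slot contains more than $q$ jobs of $S'$, because the last of them in the sorted order would have been removed. So $S'$ is feasible on $q$ machines.

Every removed job of $A_i$ belongs to an overloaded trace of $A_i$, since $R(t)\cap A_{i'}\subseteq R(t)\cap A_i$ for $i'\le i$. Hence at most $MO_i$ jobs of $A_i$ are removed, and
$$w(S')\ \ge\ \Phi:=w(\text{sample})-M\sum_i(v_i-v_{i+1})\,O_i.$$
Lemma 11 gives $\mathbb E[O_i]\le49Mi\,q^{-4}$. Also $\sum_i(v_i-v_{i+1})\,i=w(S)$ and $M\le2q$. Therefore $\mathbb E[\Phi]\ge(1/2-196/q^2)\,w(S)$.

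Once the choices of some groups are fixed, the probability that a given trace is overloaded is a binomial tail. So the conditional expectations of $\Phi$ can be computed exactly in polynomial time. Fixing the groups one by one yields a sample with $\Phi\ge\mathbb E[\Phi]$. ∎

**Theorem 14.** *For $m\ge m_0$, a feasible set of weight at least $\big(1-O(\sqrt{\log m/m})\big)\mathrm{LP}$ can be found in deterministic polynomial time.*

*Proof.* Choose $h$ with $nm\le2^h<2nm$. Let $M_0=m$ and $M_{i+1}=2(M_i-\Delta(M_i))$. Then $M_{i+1}\ge\frac32M_i$, and so
$$2^hm\ \ge\ M_h=2^hm\prod_{i<h}\Big(1-\frac{\Delta(M_i)}{M_i}\Big)\ \ge\ 2^hm\Big(1-O\big(\sqrt{\log m/m}\big)\Big).$$

Take an optimal solution $(x,y)$ of the LP. Make $\lfloor x_jM_h/m\rfloor\le2^h$ copies of each job $j$, and run each copy at rate $y(e,j)/x_j$ in $e$. This fluid schedule has load at most $M_h$, so the copies are feasible on $M_h$ machines. Their number is polynomial. Since $w_j\le\mathrm{LP}$ for every $j$, their weight is at least $(M_h/m-n)\mathrm{LP}$.

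For $i=h-1,\dots,0$, pair up the copies of each job, leaving at most one copy unpaired, and apply Lemma 13 with $q=M_i$. After this step, each job has at most $2^i$ copies, and the copies are feasible on $M_i$ machines.

At the end we have a feasible subset of $J$ of weight at least
$$2^{-h}\prod_{i<h}\Big(1-\frac{392}{M_i^2}\Big)\cdot\Big(\frac{M_h}{m}-n\Big)\mathrm{LP}\ \ge\ \Big(1-O\big(\sqrt{\log m/m}\big)\Big)\mathrm{LP},$$
where we used $n/2^h\le1/m$. ∎

There is a threshold $m_1=O(\varepsilon^{-2}\log(1/\varepsilon))$ such that, for $m\ge m_1$, Theorem 14 applies and loses at most an $\varepsilon$ fraction. For $m<m_1$, use Theorem 10 with $\varepsilon/2$ in place of $\varepsilon$. This proves our main result.

**Theorem 15.** *For every $\varepsilon\in(0,1/2]$, a deterministic algorithm finds a feasible set of weight at least $(1-\varepsilon)\mathrm{OPT}$, together with a schedule, in time $N^{(1/\varepsilon)^{O(1/\varepsilon)}}$. Thus the preemptive throughput problem has a PTAS.*

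## 6 Exact solution and hardness

The tree of Lemma 3 also gives an exact algorithm.

**Theorem 16.** *The preemptive throughput problem can be solved exactly in time $(NH)^{O(m)}$. In particular, it is solvable in pseudo-polynomial time for every fixed $m$.*

*Proof.* A *partial solution* on $X\subseteq U$ selects some jobs of $X$. It also assigns to each slot of $X$ at most $m$ jobs of $J$ whose windows contain that slot. Its *balance* $\delta\in\mathbb Z^J$ records, for each job $j$, the number of slots assigned to $j$, minus $p_j$ if $j$ is selected. Balances and selected weights add over disjoint sets. A partial solution on $U$ with balance zero is a slotted schedule of its selected jobs.

Use a table indexed by pairs $(X,\delta)$. Here $X$ is a box or a single job, and $\delta$ has at most $4m$ nonzero entries, each in $[-H,H]$. Fill the entries with $|X|=1$ by enumeration. For larger $X$, in order of size, take the heaviest combination of two earlier entries whose sets partition $X$ and whose balances sum to $\delta$.

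Restrict the canonical schedule of an optimal set to a node of its tree. Only the jobs split by the node can have nonzero balance. By Lemma 3 and induction on the tree, the entry $(U,0)$ has weight OPT. ∎

Finally, we show that Theorem 15 cannot be improved to a running time of $f(\varepsilon)N^{O(1)}$. The argument is a parameterized counterpart of Lawler's NP-hardness result [15].

It uses the prefix-sum criterion of [5] in its original form. Let $e_i$ be the number of slots with at least $i$ free machines. Then jobs of lengths $l_1\ge\dots\ge l_q$, where $q\le m$ and each job may use all these slots, can be added if and only if $\sum_{i\le h}e_i\ge\sum_{i\le h}l_i$ for all $h\le q$.

**Theorem 17.** *Unless FPT = W[1], there is no approximation scheme with running time $f(\varepsilon)N^{O(1)}$ for a computable $f$. This holds even if all weights are $1$ and all release times are $0$.*

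*Proof.* Given positive integers $a_1,a_2,\dots$, a target $D$ and a parameter $k$, it is W[1]-hard to decide whether $k$ of the integers sum to $D$ [7]. We may assume that $k\ge2$ and that every $a_i<D$. After scaling, $\mu=D/k$ is an integer.

Take $m=k$ machines and the following jobs. The last column is a lower bound $u_j$ on the work that the job must receive before time $D$.

| Jobs | $p_j$ | $d_j$ | $u_j$ |
|---|---|---|---|
| one item job for each $a_i$ | $2D-a_i$ | $3D-2a_i$ | $a_i$ |
| $k$ early jobs | $D-\mu$ | $D$ | $D-\mu$ |
| $k$ late jobs | $2\mu$ | $3D$ | $0$ |

We claim that some set of $3k$ jobs is feasible if and only if $k$ of the integers sum to $D$.

**If part.** In $[0,D)$, run the early jobs and $a_i$ units of each chosen item job, all at constant rates. The total work is $kD$, so the load is $k$. From time $D$, run each chosen item job on its own machine until its deadline. Its machine is then free in the last $2a_i$ slots before time $3D$. So $e_1\ge\dots\ge e_k$ are the numbers $2a_i$, whose average is $2\mu$. By the prefix-sum criterion, the late jobs can be added.

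**Only if part.** A feasible set satisfies $\sum u_j\le kD$ and $\sum p_j\le3kD$. The value $u_j+p_j$ is $2D$ for an item job, $2D-2\mu$ for an early job and $2\mu$ for a late job. Over any $3k$ jobs, these values sum to at least $4kD$. Equality requires all early jobs, all late jobs and exactly $k$ item jobs. A feasible set of size $3k$ therefore has this form, and both inequalities are tight. Tightness of the first says that the chosen integers sum to $D$.

An approximation scheme run with $\varepsilon=1/(3k+1)$ decides whether $\mathrm{OPT}\ge3k$. The theorem follows. ∎

## References

1. S. Albers and G. W. van der Heijden. Scheduling to maximize weighted throughput with an active-time budget. arXiv:2608.29418, 2026.
2. S. Alstrup, J. Holm, K. de Lichtenberg and M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Transactions on Algorithms* 1, 2005.
3. A. Armbruster, F. Grandoni, A. Tinguely and A. Wiese. Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451, 2026.
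4. P. Baptiste. An $O(n^4)$ algorithm for preemptive scheduling of a single machine to minimize the number of late jobs. *Operations Research Letters* 24, 1999.
5. N. Cao, J. T. Fineman, S. Li, J. Mestre, K. Russell and S. W. Umboh. Nested active-time scheduling. ISAAC 2022. arXiv:2207.12507.
6. M. Cherniavskii, M. Koshelev, A. Kupavskii, S. Moiseev, F. Ozhegov and A. Shekhovtsov. A $(12/11+\varepsilon)$-approximation for nonpreemptive throughput maximization. arXiv:2611.24201, 2026.
7. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141, 1995.
8. J. Du, J. Y.-T. Leung and C. S. Wong. Minimizing the number of late jobs with release time constraint. *Journal of Combinatorial Mathematics and Combinatorial Computing* 11, 1992.
9. F. Eberle, N. Megow and K. Schewior. Online throughput maximization on unrelated machines: Commitment is no burden. arXiv:1912.10769.
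10. D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM* 32, 1985.
11. W. A. Horn. Some simple scheduling algorithms. *Naval Research Logistics Quarterly* 21, 1974.
12. S. Im, S. Li and B. Moseley. Breaking $1-1/e$ barrier for nonpreemptive throughput maximization. *SIAM Journal on Discrete Mathematics* 34, 2020.
13. B. Kalyanasundaram and K. Pruhs. Eliminating migration in multi-processor scheduling. *Journal of Algorithms* 38, 2001.
14. G. Karakostas and S. G. Kolliopoulos. The benefit of migration in throughput maximization on unrelated machines and under restricted assignment. arXiv:2611.27918, 2026.
15. E. L. Lawler. Recent results in the theory of machine scheduling. In *Mathematical Programming: The State of the Art*, Springer, 1983.
16. E. L. Lawler. A dynamic programming algorithm for preemptive scheduling of a single machine to minimize the number of late jobs. *Annals of Operations Research* 26, 1990.
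17. N. Megow and B. Zondervan. The power of migration on identical machines is two. arXiv:2611.12034, 2026.
18. B. Moseley, K. Pruhs, C. Stein and R. Zhou. A competitive algorithm for throughput maximization on identical machines. arXiv:2111.06564.
19. K. Pruhs and G. J. Woeginger. Approximation schemes for a class of subset selection problems. *Theoretical Computer Science* 382, 2007.
20. K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. STOC 2010.
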